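\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,mathrsfs,amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\co}{{\mathcal O}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\sr}{{\mathscr R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\red}{\hfill $\diamond$}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar \partial}
\newcommand{\ii}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{rmk}[lem]{\sc Remark}

\title{Bergman interpolation on finite Riemann surfaces:\\
A short proof in the Poincar\'e-hyperbolic case}
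\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Varolin's theorem on interpolation in weighted Bergman spaces over finite Riemann surfaces covered by the disk. The strict density inequality at a border curve is obtained by averaging Jensen's Formula over many radii, with no perturbation of the sequence or the weight. Sufficiency comes from a single $\dbar$ equation on the surface. No interpolation theorem for the disk, plane or cylinder is assumed, and no $L^2$ extension theorem is used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite open Riemann surface covered by the unit disk. Its boundary consists of finitely many \emph{border curves} and \emph{punctures}. Let $\omega_P$ be the Poincar\'e metric of $X$, of curvature $-4$, and let $A(x)$ be the area of the geodesic disk with center $x$ and radius $\min(\iota(x),1)$, where $\iota$ is the injectivity radius. A weight $\vp$ and a closed discrete set $\Gamma\subset X$ determine the Hilbert spaces
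\[
\sh^2(X,e^{-\vp}\omega_P):=\left\{F\in\co(X)\ ;\ \int_X|F|^2e^{-\vp}\omega_P<+\infty\right\}
\]
and
\[
\ell^2(\Gamma,e^{-\vp}):=\left\{f:\Gamma\to\C\ ;\ \sum_{\gamma\in\Gamma}|f(\gamma)|^2e^{-\vp(\gamma)}A(\gamma)<+\infty\right\}.
\]
One calls $\Gamma$ an \emph{interpolation sequence}, and says that the restriction map $\sr_\Gamma$ is surjective, if every element of the second space is the restriction of an element of the first. We write $\Delta:=\ii\di\dbar$.

The purpose of this article is to give a simpler proof of the following result.

\begin{thm}[Varolin \cite{v2}]\label{main}
Let $\vp\in\sC^2(X)$, and suppose that for some positive constants $m$ and $M$,
\begin{enumerate}
\item[($\star$)] $4\omega_P+m\omega_c\le\Delta\vp\le M\omega_c$ near each puncture, $\omega_c$ being the cylindrical metric there, and
\item[(B)] $m\omega_P\le\Delta\vp-2\omega_P\le M\omega_P$ near each border curve.
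\end{enumerate}
A closed discrete set $\Gamma\subset X$ is an interpolation sequence provided that
\begin{enumerate}
\item[(i+)] $\Gamma$ is uniformly separated, and
\item[(ii+)] $D^+_\vp(\Gamma)<1$.
\end{enumerate}
In the other direction, if $\Gamma$ is an interpolation sequence then
\begin{enumerate}
\item[(i-)] $\Gamma$ is uniformly separated, and
\item[(ii-)] $D^+_\vp(\Gamma)\le1$, and the density of $\Gamma$ at each border curve is strictly less than $1$. In particular, $D^+_\vp(\Gamma)<1$ when $X$ has no punctures.
\end{enumerate}
\end{thm}

\noindent Two of the terms need comment; the precise definitions are in Section \ref{density-section}.
\begin{enumerate}
\item[(a)] Separation refers to the hyperbolic distance near a border curve, and to the cylindrical distance near a puncture.
\item[(b)] The density at a boundary component compares the number of points of $\Gamma$ in large disks with the curvature of the weight in those disks, both counted with a logarithmic weight. The number $D^+_\vp(\Gamma)$ is the largest of these densities.
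\end{enumerate}

For the disk with standard weights, Theorem \ref{main} is due to Seip \cite{seip}. For general weights in the disk, Berndtsson and Ortega Cerd\`a \cite{bo} proved sufficiency, and necessity goes back to Ortega Cerd\`a and Seip \cite{os}; see also Luecking \cite{l2}. Schuster and Varolin \cite{sv} gave sufficient conditions on finite surfaces. Ortega Cerd\`a \cite{oc} settled the case without punctures by reducing it to the disk, and observed that the density depends only on the ends of the surface.

The proof in \cite{v2} treats in turn the disk, the punctured disk and the general surface, and it relies on the theorem for the cylinder from \cite{v1}. For sufficiency, extensions are built in each end with an Ohsawa-Takegoshi theorem and then glued. For necessity, an iteration transplants the sequence to the disk or the cylinder. In the disk one then shows that interpolation survives small displacements of the points, and moves the points toward a given center to make the density inequality strict. A stability argument of this kind is also the source of strictness in \cite{seip,os,l2}.

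The proof given here has none of these steps. It rests on two observations. The first is that a density bound is equivalent to one inequality, for one compactly supported radial kernel, near the boundary (Proposition \ref{one-kernel}). Hence all disks can be taken inside an end, and nothing has to be transplanted. The second is that strictness is already contained in the $L^2$ norm. Near a border curve, the norm of a function controls the \emph{integral}, over the hyperbolic radius, of the exponential of the circular means that appear in Jensen's Formula. Over an interval of radii of length $L$, these means therefore average at most $C-\log L$. One large value of $L$ gives the required kernel.

Several ingredients are borrowed, although we include their proofs. The singular weight and the scheme of the sufficiency proof come from \cite{bo}. The $\dbar$ estimate is of the type found by Donnelly and Fefferman \cite{df} and developed by Ohsawa; we derive it by a change of weight in the spirit of \cite{bc}, and correct the curvature on a compact set as is done, by other means, in \cite[\S4.2]{v2}. Lemma \ref{zeros} is a form of the familiar device of adding a point to a sequence, used in \cite{l2,v2}. For standard weights in the disk, Luecking \cite[\S6]{l1} showed that the density inequality need only be checked at one radius, and Proposition \ref{one-kernel} is a version of that fact. We have not seen the averaging over radii in the literature on interpolation. It is modeled on Datko's theorem \cite{datko} that square integrability of the orbits of a semigroup forces exponential decay.

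The article is arranged in five sections. Section \ref{background-section} collects the geometry of the ends and the two analytic tools. Section \ref{density-section} defines the density and reduces it to a single kernel. Sufficiency is proved in Section \ref{suff-section} and necessity in Section \ref{nec-section}. Section \ref{last-section} is a remark on the critical density.

\section{Background}\label{background-section}

We write $dA$ for Euclidean area in a coordinate, and $\phi_x(z):=(x-z)/(1-\bar xz)$. With our normalization, $\Delta\log|z|^2=2\pi\delta_0$. The letter $C$ denotes constants that do not depend on the centers or radii of the disks under consideration.

\subsection{The ends of the surface}

The surface $X$ is an open subset of a compact Riemann surface $Y$. We use the standard description of a finite hyperbolic surface as a compact core with funnels and cusps attached \cite[Chapter 2]{borth}. It says that, outside a compact set, $X$ is a finite disjoint union of \emph{ends} $U$, each with a coordinate $z$ that identifies it with part of a \emph{model} $(S,\omega_S)$ of one of two kinds.
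\begin{enumerate}
\item[(a)] \emph{Border ends.} Here $U=\{c<|z|<1\}$, $S=\D$ and $\omega_S=(1-|z|^2)^{-2}dA$. One has $\omega_P=(1+o(1))\omega_S$ as $|z|\to1$, and $\iota$ is bounded below.
\item[(b)] \emph{Puncture ends.} Here $U=\{0<|z|<c\}$, $S=\C^*$ and $\omega_S=\omega_c=|z|^{-2}dA$. One has $\omega_P=(\log|z|^2)^{-2}\omega_c$ and $\iota\asymp|\log|z||^{-1}$.
\end{enumerate}
We shrink the ends so that their closures are disjoint and (B) or $(\star)$ holds on each of them. A statement holds \emph{far out} if it holds outside some compact subset of $X$.

Fix a smooth conformal metric $\omega$ on $X$ that equals $\omega_S$ on each end, and let $d$ be its distance. We also write $\omega$ for $\omega_S$ on all of $S$. Fix $\psi\in\sC^2(X)$ equal to $\vp$ on the border ends and to $\vp+2\log\log|z|^{-2}$ on the puncture ends. Then $e^{-\vp}\omega_P\asymp e^{-\psi}\omega$ and $e^{-\vp}A\asymp e^{-\psi}$, so we may norm our two spaces by
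\[
\|F\|^2:=\int_X|F|^2e^{-\psi}\omega\qquad\text{and}\qquad\|f\|^2:=\sum_{\gamma\in\Gamma}|f(\gamma)|^2e^{-\psi(\gamma)}.
\]
Set
\[
\kappa:=\begin{cases}\Delta\vp-2\omega_P=\Delta\psi-2\omega_P&\text{on a border end},\\ \Delta\vp-4\omega_P=\Delta\psi&\text{on a puncture end}.\end{cases}
\]
After a change of the constants $m$ and $M$, the hypotheses on $\vp$ give
\begin{equation}\label{kappa}
m\omega\le\kappa\le M\omega .
\end{equation}
For each end, we extend $\kappa$ to a measurable form on $S$ that still satisfies \eqref{kappa}.

\subsection{Weights with bounded Laplacian}

Every $x\in X$ is the center of a coordinate disk $t_x:B_x\to\D$ in which $\omega\asymp dA$ and $|\Delta\psi|\le C\,dA$, uniformly in $x$. Indeed, far out one can take $t_x=2\phi_x$ or $t_x=\log(z/x)$, and the rest of $X$ is handled by compactness. On $B_x$ we have $|t_x|\asymp d(x,\cdot)$.

\begin{lem}\label{local}
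There is $h_x\in\co(B_x)$ with $h_x(x)=0$ and $|\psi-\psi(x)-2\,{\rm Re}\,h_x|\le C$. Consequently, every $F\in\co(B_x)$ satisfies
\begin{equation}\label{bergman}
|F(x)|^2e^{-\psi(x)}\le C\int_{B_x}|F|^2e^{-\psi}\omega ,
\end{equation}
and if $F(y)=0$ for some $y\in B_x$, then $C$ may be replaced in \eqref{bergman} by $C\,d(x,y)^2$.
\end{lem}

\begin{proof}
The Green potential of $\Delta\psi$ on $B_x$ is uniformly bounded, and it differs from $\psi$ by a harmonic function. This gives $h_x$. The two inequalities are the Cauchy estimates for $Fe^{-h_x}$ and its derivative.
\end{proof}

\subsection{The Donnelly-Fefferman estimate}

\begin{lem}\label{dbar}
Let $\Gamma\subset X$ be closed and discrete, and let $\xi\in\sC^2(X-\Gamma)$ satisfy $\Delta\xi\ge-C\omega$. Assume there is $\ve>0$ such that, far out, $\Delta\xi\ge(2+\ve)\omega$ in the border ends and $\Delta\xi\ge\ve\omega$ in the puncture ends. If $\beta$ is a $(0,1)$-form with $\int|\beta|^2_\omega e^{-\xi}\omega<+\infty$, then there is a function $u$ such that
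\[
\dbar u=\beta\ \text{ on }X-\Gamma\qquad\text{and}\qquad\int_X|u|^2e^{-\xi}\omega<+\infty .
\]
\end{lem}

\begin{proof}
Holomorphic line bundles on an open Riemann surface are trivial \cite[\S30]{forster}, so $X$ carries a nowhere zero holomorphic $1$-form, which we denote by $dw$. The operators $\di/\di w$, $\di/\di\bar w$ and the form $dA=\frac{\ii}{2}dw\wedge d\bar w$ are then globally defined. Write $\omega=\lambda\,dA$. Choose $\eta\in\sC^\infty(X)$ equal to $\log\frac1{1-|z|^2}$ on the border ends and to $0$ on the puncture ends. Then $2\eta-\log\lambda$ is harmonic on every end, and $\ii\di\eta\wedge\dbar\eta\le2\omega$ on the border ends. With $\theta:=\ve/4$, the form
\[
\Theta:=\Delta(\xi+2\eta-\log\lambda)-(1+\theta)\ii\di\eta\wedge\dbar\eta
\]
is therefore at least $2\theta\omega$ outside a compact set $K$, and at least $-C\omega$ on $K$.

Since $\omega$ has infinite area, there is $b\in\sC^\infty_o(X)$ that is as large as we like on $K$, is at least $-\theta$ everywhere, and has $\int b\,\omega=0$. We can thus arrange that $\Theta+b\omega\ge\theta\omega$. As $b\omega$ has integral zero, $\Delta\tau=b\omega$ has a smooth solution $\tau$ on the compact surface $Y$. In particular, $\tau$ is bounded.

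For real $\Psi\in\sC^2(X-\Gamma)$ and $g\in\sC^\infty_o(X-\Gamma)$, integration by parts gives
\[
\int|g_{\bar w}|^2e^{\Psi}dA=\int\Psi_{w\bar w}|g|^2e^{\Psi}dA+\int|g_w+\Psi_wg|^2e^{\Psi}dA .
\]
Put $\Phi:=\xi+\tau-\log\lambda$, and take $\Psi=\Phi+2\eta$ and $g=e^{-\eta}h$ with $h\in\sC^\infty_o(X-\Gamma)$. We obtain
\[
\int\Psi_{w\bar w}|h|^2e^\Phi dA\le\int|h_{\bar w}-\eta_{\bar w}h|^2e^\Phi dA\le\int\left((1+\theta^{-1})|h_{\bar w}|^2+(1+\theta)|\eta_w|^2|h|^2\right)e^\Phi dA .
\]
Now $2\left(\Psi_{w\bar w}-(1+\theta)|\eta_w|^2\right)dA=\Theta+b\omega\ge\theta\lambda\,dA$ and $\tau$ is bounded, so
\[
\int|h|^2e^{\xi}dA\le C\int|h_{\bar w}|^2e^{\xi}\lambda^{-1}dA .
\]
Write $\beta=\beta_o\,d\bar w$, so that $\int|\beta_o|^2e^{-\xi}dA<+\infty$. By the last inequality, $h_{\bar w}\mapsto-\int\beta_oh\,dA$ is a well-defined bounded functional on a subspace of $L^2(e^\xi\lambda^{-1}dA)$. The Hahn-Banach Theorem represents it as $\int uh_{\bar w}\,dA$ with $u\in L^2(e^{-\xi}\lambda\,dA)$, and this $u$ is the required solution.
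\end{proof}

\subsection{Jensen's Formula}

Fix an end, with model $S$. If $S=\D$, let $\rho(x,y):=|\phi_x(y)|$. If $S=\C^*$, we lift all functions and measures to $2\pi$-periodic objects on $\C$ by the covering $\zeta\mapsto e^{\ii\zeta}$. Then $\omega$ becomes $dA$, and we let $\rho(x,y):=|x-y|$ on the cover. For a function $k$ of one variable and a measure $\mu$ on $S$, put
\[
k*\mu(x):=\int k(\rho(x,y))\,d\mu(y),
\]
the integral being taken over $\D$ or $\C$. This is a function on $S$, and $k*\omega$ is a constant. A \emph{kernel} is a Lipschitz function $k\ge0$, not identically zero, with compact support in $[0,1)$ or $[0,\infty)$ respectively.

Let $\cm_ru(x)$ be the mean of $u$ over the circle $\rho(x,\cdot)=r$, in polar coordinates centered at $x$. Define
\[
g_r(\rho):=\log^+\frac{r^2}{\rho^2}\qquad\text{and}\qquad k_r:=g_r-g_{1/2},
\]
where the parameter of the kernel $k_r$ ranges over $[3/4,1)$ at a border end and over $[2,\infty)$ at a puncture end. If $u$ is a difference of subharmonic functions near the closed disk $\rho(x,\cdot)\le r$, then Jensen's Formula at $x$ reads
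\begin{equation}\label{jensen}
g_r*\Delta u=2\pi(\cm_ru-u),\qquad k_r*\Delta u=2\pi(\cm_ru-\cm_{1/2}u).
\end{equation}
The second identity holds even if $u(x)$ is infinite.

We shall compare errors with the mass $a_r:=k_r*\omega$, which equals $\pi\log\frac1{1-r^2}+O(1)$ at a border end and $\pi r^2+O(1)$ at a puncture end. Set $e_r:=1$ in the first case and $e_r:=r\log r$ in the second. Then $e_r/a_r\to0$ as $r\to1$, respectively $r\to\infty$; all limits in $r$ are understood in this sense. We have $k_r\le\log4r^2$, and a Euclidean disk of radius $r$ contains at most $1+r/\pi$ lifts of any point of $\C^*$. Hence
\begin{equation}\label{finite}
k_r*\mu\le Ce_r\,\mu(S)\qquad\text{for every finite positive measure $\mu$ on $S$.}
\end{equation}

\section{Uniform separation and asymptotic density}\label{density-section}

\subsection{Definitions}

The set $\Gamma$ is \emph{uniformly separated} if the $d$-distances between its points are bounded below by a positive constant. Since compact sets contain only finitely many points of $\Gamma$, it is equivalent to ask that each $\Gamma\cap U$ be uniformly separated in its model. In that case a disk of fixed radius contains a bounded number of points of $\Gamma$, or of their lifts.

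Given an end $U$, consider the measure $\nu:=2\pi\sum_{\gamma\in\Gamma\cap U}\delta_\gamma$ on $S$. Let $r_o:=1/2$ at a border end and $r_o:=1$ at a puncture end, and put
\[
N_r(x):=\int_{r_o<\rho(x,\cdot)<r}\log\frac{r^2}{\rho(x,\cdot)^2}\,d\nu,\qquad T_r(x):=\int_{\rho(x,\cdot)<r}\log\frac{r^2}{\rho(x,\cdot)^2}\,\kappa .
\]

\begin{defn}
The density of $\Gamma$ in $U$, and the \emph{asymptotic upper density} of $\Gamma$, are
\[
D^+_U:=\limsup_r\ \sup_{x\in S}\frac{N_r(x)}{T_r(x)}\qquad\text{and}\qquad D^+_\vp(\Gamma):=\max_UD^+_U .
\]
\end{defn}

At a border end this is the density of \cite[Theorem 2.1]{v2}.\footnote{The term $-2\omega_P$ is missing from the displayed definition of the border density in \cite[\S3.3]{v2}. The remark following that display identifies the density with the one used here.} At a puncture it is the cover density of \cite{v1} for the weight $\psi$, as in \cite[\S3.4]{v2}. Remark \ref{conventions} shows that the auxiliary choices made in those papers have no effect.

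\subsection{One kernel suffices}

In this subsection $\Gamma$ is uniformly separated and $U$ is a fixed end. Since $g_r=k_r$ for $\rho\ge1/2$, separation and \eqref{kappa} give, uniformly on $S$,
\begin{equation}\label{compare}
N_r=k_r*\nu+O(e_r),\qquad T_r=k_r*\kappa+O(1),\qquad T_r\ge k_r*\kappa\ge ma_r .
\end{equation}

\begin{defn}
For $\alpha>0$, we say $\Gamma$ is \emph{$\alpha$-thin} in $U$ if there is a kernel $k$ such that
\[
k*(\nu-\alpha\kappa)\le0\quad\text{far out in }U.
\]
\end{defn}

\begin{lem}\label{potential}
If $\Gamma$ is $\alpha$-thin in $U$, there is a function $v$ on $S$, of class $\sC^2$ on $U-\Gamma$, such that
\begin{enumerate}
\item[(a)] $v-2\log\min\left(1,{\rm dist}_S(\cdot,\Gamma\cap U)\right)$ is bounded, and
\item[(b)] $\Delta v=\nu-\alpha\kappa-q\omega$, where $q$ is continuous and $q\le0$ outside a compact subset of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
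Normalize the kernel so that $k*\omega=1$, and let $\mu:=\nu-\alpha\kappa$ and $q:=k*\mu$. The function $q$ is locally Lipschitz, and $q\le0$ far out in $U$. If $S=\C^*$, then also $q\le0$ for large $|z|$, because $\nu$ is carried by $U$. On $\D$ or $\C$ respectively, the formula
\[
E(|y|):=\log|y|^2-\int\log|y-\zeta|^2\,k(|\zeta|)\,\omega(\zeta)
\]
defines a radial function with Laplacian $2\pi(\delta_0-k\omega)$. It has compact support, by the mean value property, and $E(\rho)=\log\rho^2+O(1)$ on that support.

Put $v:=\frac1{2\pi}E*\mu$. Since $\rho$ and $\omega$ are invariant under isometries, $\Delta v=\mu-q\omega$, which is (b). The function $E*\kappa$ is bounded. The sum $\frac1{2\pi}E*\nu=\sum_\gamma E(\rho(\cdot,\gamma))$ has a bounded number of nonzero terms at each point, and by separation all of them except the one for the nearest $\gamma$ are uniformly bounded. This proves (a). Finally, on $U-\Gamma$ the form $\Delta(v+\alpha\psi)=\alpha(\Delta\psi-\kappa)-q\omega$ is locally Lipschitz, so $v$ is $\sC^2$ there.
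\end{proof}

\begin{prop}\label{one-kernel}
Let $D_*:=\liminf_r\limsup_xN_r(x)/T_r(x)$, where $x\in U$ leaves every compact subset of $X$.
\begin{enumerate}
\item[(a)] If $D_*<\alpha$, then $\Gamma$ is $\alpha$-thin in $U$.
\item[(b)] If $\Gamma$ is $\alpha$-thin in $U$, then $D^+_U\le\alpha$.
\end{enumerate}
In particular, $D^+_U=D_*$.
\end{prop}

\begin{proof}
(a) Fix $\alpha'\in(D_*,\alpha)$. There are values of $r$ as close to the limit as we like for which $N_r\le\alpha'T_r$ far out. For these, \eqref{compare} gives
\[
k_r*(\nu-\alpha\kappa)\le Ce_r-(\alpha-\alpha')ma_r\quad\text{far out},
\]
and the right side is eventually negative.

(b) Take $v$ and $q$ from Lemma \ref{potential}. Then $v\le C$. Also $\cm_{1/2}v\ge-C$, since a bounded number of poles of $v$ lie near any circle of radius $1/2$, and $\cm_{1/2}\log\rho(\cdot,\gamma)^2\ge-\log4$. The measure $q^+\omega$ is finite, so \eqref{jensen} and \eqref{finite} give, on all of $S$,
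\[
k_r*(\nu-\alpha\kappa)\le2\pi(\cm_rv-\cm_{1/2}v)+k_r*(q^+\omega)\le Ce_r .
\]
By \eqref{compare}, $N_r/T_r\le\alpha+Ce_r/a_r$ on $S$.

The last assertion follows because $D_*\le D^+_U$ trivially.
\end{proof}

\begin{rmk}\label{conventions}
Thus it does not matter whether one takes the upper or lower limit in $r$, or whether one uses all centers or only those far out. The number $D_*$ is independent of the extension of $\kappa$ to $S$, and is unchanged if we discard finitely many points or change $\kappa$ by $o(\omega)$. In particular, at a border end $\omega_P$ may be replaced in $\kappa$ by the Poincar\'e metric of $\D$ or $\D^*$. Cutting off or reflecting the weight, as in \cite{v2}, produces an extension that satisfies \eqref{kappa} up to a finite measure, which is negligible by \eqref{finite}.\red
\end{rmk}

\section{Sufficiency}\label{suff-section}

\begin{d-thm}\label{suff}
If $\Gamma$ is uniformly separated and $D^+_\vp(\Gamma)<1$, then $\Gamma$ is an interpolation sequence.
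\end{d-thm}

\begin{proof}
Fix $\alpha$ with $D^+_\vp(\Gamma)<\alpha<1$. By Proposition \ref{one-kernel}, $\Gamma$ is $\alpha$-thin in every end $U$, so Lemma \ref{potential} provides functions $v_U$. Multiply each $v_U$ by a cutoff that is supported in $U$, equals $1$ far out, and passes from $0$ to $1$ in an annulus containing no point of $\Gamma$. The cutoffs all vanish at only finitely many $\gamma\in\Gamma$, and for each of these take a cutoff of $\log|t_\gamma|^2$ supported near $\gamma$. The sum of all these functions is a function $v\in\sC^2(X-\Gamma)$ with
\begin{equation}\label{poles}
e^{v}\asymp\min(1,d(\cdot,\Gamma))^2 .
\end{equation}
Let $\xi:=\psi+v$. On $X-\Gamma$ we have $\Delta\xi\ge-C\omega$, and far out
\[
\Delta\xi\ge\Delta\psi-\alpha\kappa=\begin{cases}(1-\alpha)\kappa+2\omega_P&\text{in a border end},\\(1-\alpha)\kappa&\text{in a puncture end}.\end{cases}
\]
Since $\omega_P=(1+o(1))\omega$ in the border ends, $\xi$ satisfies the hypotheses of Lemma \ref{dbar}.

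Now let $f\in\ell^2(\Gamma,e^{-\vp})$. Choose $\delta<1/2$ so that the disks $\{|t_\gamma|<2\delta\}$, $\gamma\in\Gamma$, are disjoint, and choose $\chi\in\sC^\infty_o(\{|t|<\delta\})$ with $\chi=1$ for $|t|\le\delta/2$. With $h_\gamma$ as in Lemma \ref{local}, set
\[
\tilde F:=\sum_{\gamma\in\Gamma}f(\gamma)\,e^{h_\gamma}\chi(t_\gamma).
\]
Then $\tilde F|_\Gamma=f$. We have $|e^{h_\gamma}|^2e^{-\psi}\asymp e^{-\psi(\gamma)}$ on $B_\gamma$, and $v$ is bounded on the support of $\dbar\tilde F$. Hence
\[
\int_X|\tilde F|^2e^{-\psi}\omega+\int_X|\dbar\tilde F|_\omega^2e^{-\xi}\omega\le C\|f\|^2 .
\]
Lemma \ref{dbar} yields $u\in L^2(e^{-\xi}\omega)$ with $\dbar u=\dbar\tilde F$ on $X-\Gamma$. In a punctured neighborhood of $\gamma\in\Gamma$ the function $u$ is holomorphic, and $|u/t_\gamma|^2$ is integrable by \eqref{poles}. So $u$ extends holomorphically across $\gamma$, with $u(\gamma)=0$. Thus $F:=\tilde F-u$ is holomorphic on $X$ and equals $f$ on $\Gamma$. Since $\xi\le\psi+C$, its norm is finite.
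\end{proof}

\section{Necessity}\label{nec-section}

\begin{d-thm}\label{nec}
An interpolation sequence $\Gamma$ is uniformly separated. It satisfies $D^+_U\le1$ at every puncture end and $D^+_U<1$ at every border end.
\end{d-thm}

\subsection{Interpolation constant and uniform separation}\label{const-par}

Let $\Gamma$ be an interpolation sequence. The map sending $f$ to its extension of least norm is linear, and its graph is closed because point evaluations are continuous. So every $f$ has an extension $F$ with $\|F\|\le C\|f\|$.

In particular, for each $\gamma\in\Gamma$ there is $F$ with $\|F\|\le C$ that equals $e^{\psi(\gamma)/2}$ at $\gamma$ and vanishes on the rest of $\Gamma$. If $\gamma'\in B_\gamma$ is another point of $\Gamma$, Lemma \ref{local} gives $1\le C\,d(\gamma,\gamma')^2$. Thus $\Gamma$ is uniformly separated. The disks $B_\gamma$ then have bounded overlap, and \eqref{bergman} shows that
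\begin{equation}\label{restriction}
\|G|_\Gamma\|\le C\|G\|,\qquad G\in\sh^2(X,e^{-\vp}\omega_P).
\end{equation}

\subsection{Uniform interpolation at a point}

Fix an end $U$ for the rest of the section.

\begin{lem}\label{one-point}
For every $x$ far out in $U$ there is $G\in\co(X)$ with $G(x)=e^{\psi(x)/2}$ and $\|G\|\le C$.
\end{lem}

\begin{proof}
If not, there are points $x_n\in U$, leaving every compact set, such that no such $G$ of norm at most $n$ exists for $x=x_n$. Passing to a subsequence, we may assume $d(x_n,x_j)\ge n$ for $j<n$. For fixed $r$, a disk of radius $r$ with center far out contains lifts of at most one $x_n$, so for this sequence $N_r\le Ce_r$ far out. By Proposition \ref{one-kernel} the sequence has density $0$, and by Theorem \ref{suff} it is an interpolation sequence. Subsection \ref{const-par} now bounds the norms uniformly in $n$, a contradiction.
\end{proof}

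For $x\in U$, let $b_x(z):=\phi_x(z)$ if $U$ is a border end, and $b_x(z):=1-z/x$ if it is a puncture end.

\begin{lem}\label{zeros}
Let $\Gamma$ be an interpolation sequence. For every $x$ far out in $U$ there is $F\in\co(U)$ that vanishes on $\Gamma\cap U$, with at most one exception, and satisfies
\[
F(x)=e^{\psi(x)/2}\qquad\text{and}\qquad\int_U\frac{|F|^2e^{-\psi}}{(1+|b_x|)^2}\,\omega\le C .
\]
\end{lem}

\begin{proof}
By separation, $|b_x(\gamma)|\ge1/C$ for all $\gamma\in\Gamma\cap U$ other than one nearest to $x$ in $S$. Take $G$ from Lemma \ref{one-point}. Let $f:=G/b_x$ at these points $\gamma$, and $f:=0$ on the rest of $\Gamma$. By \eqref{restriction}, $\|f\|\le C$, so $f$ has an extension $H$ with $\|H\|\le C$. Take $F:=G-b_xH$.
\end{proof}

\subsection{Density estimates}

Let $x$ and $F$ be as in Lemma \ref{zeros}, and put
\[
u:=\log(|F|^2e^{-\psi})+s,\qquad s:=\begin{cases}\log\frac1{1-|\phi_x|^2}&\text{at a border end},\\0&\text{at a puncture end}.\end{cases}
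\]
Then $u(x)=0$. Let $\nu'$ be $\nu$ with the exceptional point of Lemma \ref{zeros} removed. On $U$ we have
\[
\Delta u\ge\nu'-\Delta\psi+\Delta s=\nu'-\kappa+o(\omega).
\]
The last term is $0$ at a puncture end and $2(\omega-\omega_P)$ at a border end, so it does not depend on $x$. In particular $\Delta u\ge-C\omega$, and the first identity in \eqref{jensen} gives $\cm_{1/2}u(x)\ge-C$.

Fix a radius $R$. If $x$ is far enough out, depending on $R$, then the closed disk $\rho(x,\cdot)\le R$ lies in $U$ (or its lift), and the term $o(\omega)$ contributes at most $1$ to $k_r*\Delta u(x)$ for $r\le R$. Apply the second identity in \eqref{jensen}, and use \eqref{finite} for $\nu-\nu'$. The result is
\begin{equation}\label{key}
k_r*(\nu-\kappa)(x)\le2\pi\,\cm_ru(x)+Ce_r\qquad\text{for all }r\le R,
\end{equation}
where $C$ is independent of $R$, $r$ and $x$.

\subsubsection{Puncture ends}
If $\rho(x,y)=r$, then $|b_x|\le1+e^{r+1}$ on $B_y$. For $x$ far out, Lemma \ref{zeros} and \eqref{bergman} therefore give $u(y)\le2r+C$. Let $\alpha>1$. By \eqref{key} and \eqref{compare},
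\[
k_r*(\nu-\alpha\kappa)\le Ce_r-(\alpha-1)ma_r\quad\text{far out}.
\]
The right side is negative for large $r$, so $\Gamma$ is $\alpha$-thin in $U$ for every $\alpha>1$. By Proposition \ref{one-kernel}, $D^+_U\le1$.

\subsubsection{Border ends}
Here $|b_x|\le1$, so $\int_U|F|^2e^{-\psi}\omega\le C$. Use polar coordinates $\phi_x=re^{\ii\vartheta}$, with $s=\log\frac1{1-r^2}$ as the radial variable, and write $r=r(s)$. Note that $r(1)>3/4$. In these coordinates
\[
\omega=\tfrac12e^s\,ds\,d\vartheta,\qquad\text{and hence}\qquad|F|^2e^{-\psi}\omega=\tfrac12e^u\,ds\,d\vartheta .
\]
Let $L>0$, take $R=r(1+L)$, and let $x$ be so far out that \eqref{key} holds. By the concavity of the logarithm,
\[
\frac1L\int_1^{1+L}\cm_{r(s)}u(x)\,ds\le\log\left(\frac1{2\pi L}\int_1^{1+L}\!\!\int_0^{2\pi}e^u\,d\vartheta\,ds\right)\le\log\frac CL .
\]
Averaging \eqref{key} over $s$, we find that the kernel $k:=\frac1L\int_1^{1+L}k_{r(s)}\,ds$ satisfies
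\[
k*(\nu-\kappa)\le C-2\pi\log L\quad\text{far out},
\]
with $C$ independent of $L$. Fix $L$ so that the right side is at most $-1$. Then, for $\alpha<1$ close enough to $1$,
\[
k*(\nu-\alpha\kappa)\le-1+(1-\alpha)M\,(k*\omega)\le0\quad\text{far out}.
\]
So $\Gamma$ is $\alpha$-thin in $U$, and Proposition \ref{one-kernel} gives $D^+_U\le\alpha<1$.

This proves Theorem \ref{nec}, which together with Theorem \ref{suff} proves Theorem \ref{main}.\qed

\section{Remark on the critical density}\label{last-section}

The two kinds of ends behave differently because of the factor $b_x$ in Lemma \ref{zeros}. At a border curve this factor is bounded, so the norm of $F$ is under control and averaging over radii produces the gain $\log L$. At a puncture it grows exponentially, and the resulting loss of order $r$ in \eqref{key} leaves only the non-strict inequality. As pointed out in \cite{v1}, an example of Borichev and Lyubarskii \cite{bl} shows that interpolation sequences of density exactly $1$ do occur in a cylindrical end.

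\end{document}
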